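\documentclass[reqno,12pt,oneside]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[top=3cm,bottom=2.5cm,left=2.5cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Irr}{\mathbb{I}}
\newcommand{\ut}{\mathrm{UT}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[A short proof of orbit-flexibility]{A short proof of the quasisymmetric orbit-flexibility of critical circle maps}
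\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
De Faria and Guarino proved that, for Lebesgue almost every rotation number, a typical topological conjugacy between two critical circle maps fails to be \emph{quasisymmetric}, where ``typical'' refers both to measure and to category. Their proof combines the ergodic theory of a skew product over the Gauss map with the geometry of almost parabolic maps. We replace both ingredients by a one-paragraph covering estimate, valid for every minimal circle homeomorphism. The theorem then follows from classical results, and it holds for \emph{all} rotation numbers of unbounded type (Theorem \ref{ThmA}). This range is optimal, and it answers a question of de Faria and Guarino. The same estimate gives their results on bi-critical maps and on unbounded geometry in a stronger form (Theorems \ref{ThmB}, \ref{ThmC} and \ref{ThmD}).
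\end{abstract}

\maketitle

\section{Introduction}

Two minimal circle homeomorphisms $f$ and $g$ with the same rotation number are conjugate in many ways: given any two points $x$ and $y$, exactly one conjugacy takes $x$ to $y$. How many of these conjugacies respect the geometry of the circle? For critical circle maps, de Faria and Guarino \cite{dFG} found that usually very few of them do. The purpose of this paper is to give a short and elementary proof of their theorem. We begin by recalling the notions involved. Throughout, $S^1=\R/\Z$, and all homeomorphisms preserve orientation.

\subsubsection*{Quasisymmetry} A circle homeomorphism is \emph{quasisymmetric} if, for some $M\geq 1$, its lifts $H$ satisfy
\begin{equation}\label{eqqs}
M^{-1}\leq\frac{|H(I)|}{|H(I')|}\leq M
\end{equation}
whenever $I,I'\subset\R$ are adjacent intervals of equal length. Here $|\cdot|$ denotes Euclidean length. These homeomorphisms form a group, being the boundary values of the quasiconformal homeomorphisms of the disk \cite{Ah}.

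\subsubsection*{Rigidity} A \emph{multicritical circle map} is a $C^3$ circle homeomorphism whose critical set is finite, non-empty and made of non-flat points (Definition \ref{defmccm}). Consider two such maps with the same irrational rotation number. By a theorem of Yoccoz \cite{Yo}, they are minimal, hence conjugate. If each of them has just one critical point, then the conjugacy matching the two critical points is quasisymmetric. This is also due to Yoccoz; see \cite{dFdM,EdF}. If the rotation number is of \emph{bounded type}, that is, if its partial quotients are bounded, then both maps are quasisymmetrically conjugate to a rotation, by the work of Herman and \'Swi\c{a}tek \cite{H,Sw1}. In that case all conjugacies between them are quasisymmetric.

\subsection{Statement for unicritical maps} Let $\Irr=(0,1)\setminus\Q$, and let $\ut\subset\Irr$ be the set of numbers of \emph{unbounded type}. The complement of $\ut$ in $[0,1]$ is a countable union of compact sets, and it has zero Lebesgue measure \cite{Khi}. Thus $\ut$ is residual and has full measure. We write $\rho(f)$ for the rotation number of a minimal homeomorphism $f$, and $\mu_f$ for its unique invariant probability measure.

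\begin{maintheorem}[Coexistence]\label{ThmA}
Let $f$ and $g$ be $C^3$ unicritical circle maps, with critical points $c_f$ and $c_g$, such that $\rho(f)=\rho(g)\in\ut$. For $x\in S^1$, let $h_x$ be the homeomorphism satisfying $h_x\circ f=g\circ h_x$ and $h_x(x)=c_g$. Put
\[
\mathcal{A}=\{x\in S^1:\ h_x\text{ is quasisymmetric}\}\quad\text{and}\quad\mathcal{B}=S^1\setminus\mathcal{A}\,.
\]
Then:
\begin{enumerate}
\item[(i)] $\mathcal{A}$ is dense in $S^1$;
\item[(ii)] $\mathcal{B}$ contains a dense $G_\delta$ set of full $\mu_f$-measure.
\end{enumerate}
Assertion {\rm(ii)} remains true when $f$ is an arbitrary minimal homeomorphism, $g$ is an arbitrary multicritical circle map with $\rho(g)=\rho(f)\in\ut$, and $c_g$ is any critical point of $g$.
\end{maintheorem}

Assertions (i) and (ii) are proved in \cite[Theorem A]{dFG} for a full measure subset of $\ut$, whose elements have dense orbits under the Gauss map. It is asked in \cite[\S 1.1]{dFG} whether they hold on all of $\ut$, and Theorem \ref{ThmA} says that they do. No further extension is possible, since $\mathcal{B}$ is empty in the bounded type case.

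In \cite{dFG}, the position of a point in the successive dynamical partitions is encoded by an orbit of a two-dimensional skew product over the Gauss map. Ergodicity of this skew product shows that a typical point falls infinitely often near the middle of a long almost parabolic passage. Yoccoz's lemma on such passages, a negative Schwarzian property of return maps and an estimate on critical spots then produce cross-ratios that the conjugacy distorts by an unbounded amount.

Our proof uses none of these steps. Let $I_n(x)$ be the $n$-th closest return interval at $x$. The real bounds of Herman and \'Swi\c{a}tek say that, at a critical point, the ratios $|I_n|/|I_{n+1}|$ are bounded. Quasisymmetric conjugacies preserve this property, so it holds at each $x\in\mathcal{A}$. When the partial quotient $a_{n+1}$ is large, $I_{n+1}(x)$ is therefore an interval with a definite share of the \emph{length} of $I_{n-1}(x)\cup I_n(x)$, but with a tiny share of its \emph{measure}. The points with this property can be covered by few such intervals, so they form a set of small measure (Proposition \ref{propcover}). This gives (ii). Assertion (i) is an immediate consequence of Yoccoz's quasisymmetric rigidity theorem, and we obtain it exactly as in \cite{dFG}.

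\subsection{Statements for multicritical maps} Let $g$ be a bi-critical circle map with irrational rotation number $\rho$. We say that $g$ has \emph{signature} $(\rho,\alpha)$ if one of the two arcs bounded by its critical points has $\mu_g$-measure $\alpha$.

\begin{maintheorem}\label{ThmB}
There is a residual set $\mathcal{G}\subset[0,1]^2$ of full Lebesgue measure with the following property. Suppose that $g$ is a bi-critical circle map with critical points $c_1,c_2$ and signature $(\rho,\alpha)\in\mathcal{G}$, and that $f$ is a unicritical circle map with critical point $c_0$ and rotation number $\rho$. Then the conjugacy from $f$ to $g$ sending $c_0$ to $c_1$ is not quasisymmetric. Moreover, for every $\rho\in\ut$, the set $\{\alpha:(\rho,\alpha)\in\mathcal{G}\}$ has full measure in $[0,1]$.
\end{maintheorem}

\begin{maintheorem}\label{ThmC}
Every $\rho\in\ut$ is the rotation number of a real-analytic unicritical circle map $f$, with critical point $c_0$, and of a real-analytic bi-critical circle map $g$, with critical points $c_1,c_2$, such that the conjugacy from $f$ to $g$ sending $c_0$ to $c_1$ is not quasisymmetric.
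\end{maintheorem}

These statements contain Theorems B and C of \cite{dFG}. In particular, the numbers whose partial quotients are even and tend to infinity, which receive a separate treatment there, all belong to $\ut$.

\subsection{Quasisymmetric orbit-flexibility} As in \cite{dFG}, write $x\sim_f y$ when some quasisymmetric homeomorphism commuting with $f$ sends $x$ to $y$, and call $f$ \emph{quasisymmetrically orbit-flexible} when this equivalence relation has more than one class.

\begin{coro}\label{coroflex}
If $f$ is a multicritical circle map with $\rho(f)\in\ut$, then every class of $\sim_f$ is meagre and $\mu_f$-null. In particular, there are uncountably many classes.
\end{coro}

\begin{proof}[Proof of Corollary \ref{coroflex}]
For the class of a critical point, apply Theorem \ref{ThmA}(ii) with $g=f$. The homeomorphisms commuting with $f$ form a group conjugate to the group of rotations. Being abelian and transitive, this group permutes the classes transitively, and it preserves both $\mu_f$ and meagreness.
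\end{proof}

\subsection{Unbounded geometry} A minimal homeomorphism $f$ has \emph{bounded geometry} at $x$ if the ratios of lengths of adjacent atoms of the dynamical partition $\mathcal{P}_n(x)$ (see \S\ref{seccomb}) are bounded independently of $n$.

\begin{maintheorem}\label{ThmD}
Let $f$ be any minimal circle homeomorphism with $\rho(f)\in\ut$. The points at which $f$ has bounded geometry form a meagre set of zero $\mu_f$-measure.
\end{maintheorem}

For $C^3$ unicritical maps and almost every rotation number, this is \cite[Theorem D]{dFG}, which is deduced there from the coexistence theorem. We proceed in the opposite order. The simplification comes from the fact that Theorem \ref{ThmD} requires no smoothness at all.

\begin{remark}
Two of the ideas below have been used before. Comparing consecutive closest returns at the critical point is the classical way to see that a critical circle map of unbounded type is not quasisymmetrically conjugate to a rotation (for this result see \cite{H,Sw2}), and Lemma \ref{lemqs} is a variant of the invariance of bounded geometry noted in \cite[\S 1.4]{dFG}. Also, the concentration of the invariant measure on short intervals at levels with a large partial quotient underlies the work of Khanin \cite{Kha} and Trujillo \cite{Tr} on the singularity and dimension of that measure for critical circle maps. In those papers the concentration is derived from distortion estimates, whereas here it comes from counting.
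\end{remark}

\subsection{Brief summary} Section \ref{sechomeos} fixes the notation and states the three classical theorems on critical circle maps that we need. All three are also taken as known in \cite{dFG}, and no result of \cite{dFG} is used. The covering estimate and Theorem \ref{ThmD} are proved in \S\ref{seccover}, and Theorem \ref{ThmA} in \S\ref{secA}. Theorems \ref{ThmB} and \ref{ThmC} are derived in \S\ref{secBC}, which plays no role in the proof of Theorem \ref{ThmA}.

\section{Minimal circle homeomorphisms}\label{sechomeos}

\subsection{Combinatorics and partitions}\label{seccomb} Let $f$ be a minimal circle homeomorphism with rotation number $\rho=[a_0,a_1,\dots]\in\Irr$. Let $p_n/q_n=[a_0,\dots,a_{n-1}]$ be the convergents of $\rho$, with $p_0=0$ and $q_0=1$. The numbers $\delta_n=(-1)^n(q_n\rho-p_n)$ satisfy $1>\delta_0>\delta_1>\dots>0$ and $\delta_n=a_{n+1}\delta_{n+1}+\delta_{n+2}$; see \cite{Khi}. In particular,
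\begin{equation}\label{eqdelta}
\frac{\delta_{n+1}}{\delta_n}\leq\frac{1}{a_{n+1}}\,.
\end{equation}

By Poincar\'e's theorem, there is a homeomorphism $\varphi$ such that $f(\varphi(s))=\varphi(s+\rho)$ for all $s$. It is unique up to pre-composition with a rotation, and it sends Lebesgue measure to $\mu_f$. Hence every non-empty open set has positive $\mu_f$-measure. The \emph{closest return intervals} at the point $x=\varphi(s)$ are
\[
I_n(x)=\begin{cases}\varphi\big([s,s+\delta_n]\big)&\text{if $n$ is even,}\\[0.5ex] \varphi\big([s-\delta_n,s]\big)&\text{if $n$ is odd.}\end{cases}
\]
Thus $I_n(x)$ has endpoints $x$ and $f^{q_n}(x)$. The arcs $f^i(I_n(x))$ with $0\leq i<q_{n+1}$ and $f^j(I_{n+1}(x))$ with $0\leq j<q_n$ are the atoms of the \emph{dynamical partition} $\mathcal{P}_n(x)$. All we need to know about this partition is that $I_n(x)$ and $I_{n+1}(x)$ are adjacent atoms of it. The following facts are clear in the coordinate $s$.
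\begin{enumerate}
\item[(P1)] We have $\mu_f(I_n(x))=\delta_n$, and $|I_n(x)|$ is a continuous function of $x$.
\item[(P2)] If $n\geq1$ and $J$ is an arc with $x\in J$ and $\mu_f(J)\leq\delta_n$, then $J\subset I_{n-1}(x)\cup I_n(x)$.
\item[(P3)] A conjugacy $h$ from $f$ to $g$ maps $I_n(x)$ onto the $n$-th closest return interval of $g$ at $h(x)$.
\end{enumerate}

\begin{definition}\label{defK}
For each integer $m\geq1$, let
\[
K_m(f)=\big\{x\in S^1:\ |I_n(x)|\leq m\,|I_{n+1}(x)|\ \text{ for all }n\geq0\big\},
\]
and let $K(f)=\bigcup_{m\geq1}K_m(f)$.
\end{definition}

By (P1), each $K_m(f)$ is closed.

\subsection{Some tools}\label{sectools} We now turn to maps with critical points.

\begin{definition}\label{defmccm}
A \emph{multicritical circle map} is a $C^3$ circle homeomorphism $f$ with a finite, non-empty set of critical points, each of which is \emph{non-flat}. This means that near each critical point $c$ one can write $f(x)=f(c)+\psi(x)|\psi(x)|^{d-1}$, for some real $d>1$ (the \emph{criticality} of $c$) and some local $C^3$ diffeomorphism $\psi$ vanishing at $c$. The map is \emph{unicritical} if it has one critical point, and \emph{bi-critical} if it has two.
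\end{definition}

\begin{theorem}[Yoccoz \cite{Yo}]\label{thmminimal}
Every multicritical circle map with irrational rotation number is minimal.
\end{theorem}

This theorem is what makes the conjugacies $h_x$ exist, and we use it without further mention.

\begin{theorem}[The real bounds, Herman \cite{H} and \'Swi\c{a}tek \cite{Sw1}]\label{realbounds}
Let $c$ be a critical point of a multicritical circle map $g$ with irrational rotation number. There is a constant $C>1$ such that $|I_n(c)|\leq C\,|I_{n+1}(c)|$ for all $n\geq0$. In other words, $c\in K(g)$.
\end{theorem}

The usual statement compares any two adjacent atoms of $\mathcal{P}_n(c)$; a proof can be found in \cite[\S 3]{EdF}. We only need the two atoms that meet at $c$.

\begin{theorem}[Quasisymmetric rigidity, Yoccoz]\label{thmrigid}
Let $f$ and $g$ be unicritical circle maps with the same irrational rotation number. The conjugacy from $f$ to $g$ that sends the critical point of $f$ to the critical point of $g$ is quasisymmetric.
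\end{theorem}

See \cite[Corollary 4.6]{dFdM}, and \cite[Theorem A]{EdF} for arbitrary, possibly different, criticalities. Theorem \ref{thmrigid} is not used in the proofs of Theorem \ref{ThmA}(ii), Corollary \ref{coroflex} and Theorem \ref{ThmD}.

\section{The covering estimate: proof of Theorem \ref{ThmD}}\label{seccover}

\begin{prop}\label{propcover}
Let $f$ be a minimal circle homeomorphism with rotation number $[a_0,a_1,\dots]$. Then
\[
\mu_f\big(K_m(f)\big)\leq\frac{4m^2}{a_{n+1}}\qquad\text{for all }m,n\geq1.
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{propcover}]
Cut the circle into $\lceil1/\delta_n\rceil\leq2/\delta_n$ closed arcs $J$ of equal \emph{measure}, so that $\mu_f(J)\leq\delta_n$. Then cut each $J$ into $2m^2$ closed arcs $L$ of equal \emph{length}. Suppose that one of these arcs $L\subset J$ meets $K_m=K_m(f)$. Let $x$ be the leftmost point of the compact set $L\cap K_m$ if $n+1$ is even, and its rightmost point if $n+1$ is odd. By (P2), and because $x\in K_m$,
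\[
2m^2\,|L|=|J|\leq|I_{n-1}(x)|+|I_n(x)|\leq(m^2+m)\,|I_{n+1}(x)|\,.
\]
Hence $I_{n+1}(x)$ is at least as long as $L$. By the choice of $x$, it therefore contains $L\cap K_m$, and so $\mu_f(L\cap K_m)\leq\delta_{n+1}$. There are at most $4m^2/\delta_n$ arcs $L$ in all. Summing over them and using \eqref{eqdelta}, we get
\[
\mu_f(K_m)\leq 4m^2\,\frac{\delta_{n+1}}{\delta_n}\leq\frac{4m^2}{a_{n+1}}\,.\qedhere
\]
\end{proof}

\begin{coro}\label{coronull}
If $f$ is a minimal circle homeomorphism with $\rho(f)\in\ut$, then $S^1\setminus K(f)$ is a dense $G_\delta$ set of full $\mu_f$-measure.
\end{coro}

\begin{proof}[Proof of Corollary \ref{coronull}]
Since the partial quotients are unbounded, Proposition \ref{propcover} shows that each of the closed sets $K_m(f)$ is $\mu_f$-null. The complement of their union is thus a $G_\delta$ set of full measure. It is dense because non-empty open sets have positive measure.
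\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmD}]
As $I_n(x)$ and $I_{n+1}(x)$ are adjacent atoms of $\mathcal{P}_n(x)$, every point of bounded geometry lies in $K(f)$. Now apply Corollary \ref{coronull}.
\end{proof}

\section{Proof of Theorem \ref{ThmA}}\label{secA}

We need two standard facts about quasisymmetry, and we include their proofs.

\begin{lemma}\label{lemqs}
Let $f$ and $g$ be minimal circle homeomorphisms, and let $h$ be a quasisymmetric homeomorphism with $h\circ f=g\circ h$. If $h(x)\in K(g)$, then $x\in K(f)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemqs}]
Let $M$ be as in \eqref{eqqs}, and let $h(x)\in K_m(g)$. Suppose that $|I_n(x)|\geq2^k|I_{n+1}(x)|$ for some integers $n,k\geq0$. For $0\leq j\leq k$, let $T_j$ be the subarc of $I_n(x)$ that has $x$ as an endpoint and has length $2^j|I_{n+1}(x)|$. Applying \eqref{eqqs} to the pair $T_0$, $I_{n+1}(x)$, and then to the two halves of each $T_{j+1}$, we get
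\[
|h(T_0)|\geq M^{-1}\,|h(I_{n+1}(x))|\quad\text{and}\quad|h(T_{j+1})|\geq(1+M^{-1})\,|h(T_j)|\,.
\]
By (P3), it follows that
\[
m\geq\frac{|h(I_n(x))|}{|h(I_{n+1}(x))|}\geq M^{-1}(1+M^{-1})^k.
\]
This bounds $k$ independently of $n$, so $x\in K(f)$.
\end{proof}

\begin{lemma}\label{lemfqs}
Every unicritical circle map is quasisymmetric.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemfqs}]
Let $F$ be a lift of the map, with critical set $c+\Z$ and criticality $d$. Put $r(x)=\dist(x,c+\Z)$. By non-flatness, $F'\asymp r^{d-1}$ on $\R$, where $\asymp$ denotes comparability with constants depending only on $F$. Let $I,I'$ be adjacent closed intervals of length $t$. If $t\geq1$, the lengths of their images both lie between $\lfloor t\rfloor$ and $\lfloor t\rfloor+1$. If $t<1$, then $r_I=\max_I r$ is at least $t/2$. Since $r$ is $1$-Lipschitz, $r\geq r_I/2$ on a subinterval of $I$ of length $t/4$, and so $|F(I)|\asymp t\,r_I^{d-1}$. The same holds for $I'$. Finally $r_{I'}\leq r_I+t\leq3r_I$, and likewise $r_I\leq3r_{I'}$. Hence $|F(I)|\asymp|F(I')|$.
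\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
We first prove (ii), for any minimal $f$ and any multicritical $g$. Let $x\in\mathcal{A}$. By Theorem \ref{realbounds}, the point $h_x(x)=c_g$ belongs to $K(g)$, so $x\in K(f)$ by Lemma \ref{lemqs}. Therefore $\mathcal{B}$ contains $S^1\setminus K(f)$, which is a dense $G_\delta$ set of full $\mu_f$-measure by Corollary \ref{coronull}.

To prove (i), let $x=f^{-k}(c_f)$ with $k\geq0$. Then $h_x=h_{c_f}\circ f^k$, which is quasisymmetric by Theorem \ref{thmrigid} and Lemma \ref{lemfqs}. Thus $\mathcal{A}$ contains the backward orbit of $c_f$, and this orbit is dense.
\end{proof}

\section{Proofs of Theorems \ref{ThmB} and \ref{ThmC}}\label{secBC}

For Theorem \ref{ThmB} we need unicritical maps that depend continuously on the rotation number, and for Theorem \ref{ThmC} we need bi-critical maps with prescribed signature. A single explicit family provides both.

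\subsection{A two-parameter family} For $t,\omega\in[0,1]$, define $F_{t,\omega}:\R\to\R$ by
\[
F_{t,\omega}(x)=\omega+\frac{\int_0^xw_t(u)\,du}{\int_0^1w_t(u)\,du}\,,\qquad\text{where}\quad w_t(u)=\sin^2(\pi u)\,\sin^2\big(\pi(u-t)\big).
\]
This is the lift of a real-analytic multicritical circle map. For $0<t<1$ the map has two critical points, $0$ and $t$, both of criticality $3$. For $t\in\{0,1\}$ its only critical point is $0$, of criticality $5$.

The translation number of a lift depends continuously on the lift, and it is strictly increasing in $\omega$ wherever its value is irrational \cite[\S 11.1]{KH}. For $F_{t,0}$ it equals $0$, and for $F_{t,1}$ it equals $1$. So for each $(t,\rho)\in[0,1]\times\Irr$ there is exactly one $\omega(t,\rho)\in[0,1]$ for which $G_{t,\rho}=F_{t,\omega(t,\rho)}$ has translation number $\rho$. The function $\omega(t,\rho)$ has closed graph and takes values in a compact set, hence it is continuous. Let $g_{t,\rho}$ be the circle map with lift $G_{t,\rho}$, and let $\Phi_{t,\rho}:\R\to\R$ be the lift of its linearizing homeomorphism, normalized by
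\[
\Phi_{t,\rho}(0)=0\quad\text{and}\quad G_{t,\rho}\big(\Phi_{t,\rho}(s)\big)=\Phi_{t,\rho}(s+\rho)\,.
\]

\begin{lemma}\label{lemcont}
The function $(t,\rho,s)\mapsto\Phi_{t,\rho}(s)$ is continuous on $[0,1]\times\Irr\times\R$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemcont}]
For integers $k\geq0$ and $l$, the value $\Phi_{t,\rho}(k\rho-l)=G_{t,\rho}^k(0)-l$ is continuous in $(t,\rho)$. Given $(t_0,\rho_0,s_0)$ and $\varepsilon>0$, choose two such pairs of integers with
\[
k\rho_0-l<s_0<k'\rho_0-l'\quad\text{and}\quad\Phi_{t_0,\rho_0}(k'\rho_0-l')-\Phi_{t_0,\rho_0}(k\rho_0-l)<\varepsilon\,.
\]
For $(t,\rho,s)$ close enough to $(t_0,\rho_0,s_0)$ we still have $k\rho-l<s<k'\rho-l'$. By monotonicity, $\Phi_{t,\rho}(s)$ then lies between $G_{t,\rho}^k(0)-l$ and $G_{t,\rho}^{k'}(0)-l'$, and both numbers are within $2\varepsilon$ of $\Phi_{t_0,\rho_0}(s_0)$.
\end{proof}

The next lemma is known. It is proved in the $C^\infty$ class in \cite[\S 7]{dFG}, with the help of the skew product. As pointed out in that paper, the analytic case follows from Zakeri's work on Blaschke products \cite[\S 7]{Za}. In our family it reduces to the intermediate value theorem.

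\begin{lemma}[Realization]\label{lemreal}
Every $(\rho,\alpha)\in\Irr\times(0,1)$ is the signature of a real-analytic bi-critical circle map.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemreal}]
The function $t\mapsto\Phi_{t,\rho}(\alpha)$ maps $[0,1]$ continuously into $(0,1)$, so it has a fixed point $t\in(0,1)$. The arc $[0,t]=\Phi_{t,\rho}([0,\alpha])$ joins the two critical points of $g_{t,\rho}$, and its invariant measure is $\alpha$.
\end{proof}

\subsection{Typical signatures} For $\rho\in\Irr$, let $f_\rho=g_{0,\rho}$, a unicritical map with critical point $0$. Let $\varphi_\rho$ be the circle homeomorphism with lift $\Phi_{0,\rho}$.

\begin{proof}[Proof of Theorem \ref{ThmB}]
Let $X=\Irr\times[0,1]$, and define
\[
E_m=\big\{(\rho,\alpha)\in X:\ \varphi_\rho(\alpha)\in K_m(f_\rho)\ \text{ or }\ \varphi_\rho(-\alpha)\in K_m(f_\rho)\big\},\qquad\mathcal{G}=X\setminus\bigcup_{m\geq1}E_m\,.
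\]
The $n$-th closest return interval of $f_\rho$ at $\varphi_\rho(s)$ has length $|\Phi_{0,\rho}(s+q_n\rho-p_n)-\Phi_{0,\rho}(s)|$. Since $p_n$ and $q_n$ are locally constant on $\Irr$, Lemma \ref{lemcont} shows that this length is continuous in $(\rho,s)$. Thus $E_m$ is closed in $X$.

Recall that $\varphi_\rho$ sends Lebesgue measure to $\mu_{f_\rho}$. By Corollary \ref{coronull}, the fibre of $E_m$ over each $\rho\in\ut$ is Lebesgue null. This proves the last assertion of the theorem, and by Fubini's theorem it shows that $E_m$ is null. The closure of $E_m$ in $[0,1]^2$ lies in $E_m\cup(\Q\times[0,1])$, so it is null too, hence nowhere dense. As $[0,1]^2\setminus X$ is a countable union of segments, $\mathcal{G}$ is residual and has full measure.

Now let $f$ and $g$ be as in the statement, and suppose that the conjugacy sending $c_0$ to $c_1$ is quasisymmetric. Composing it with the conjugacy from $f_\rho$ to $f$ given by Theorem \ref{thmrigid}, we obtain a quasisymmetric conjugacy $h$ from $f_\rho$ to $g$ with $h(0)=c_1$. The homeomorphism $h\circ\varphi_\rho$ sends $0$ to $c_1$ and Lebesgue measure to $\mu_g$. Hence $c_2=h(\varphi_\rho(s))$ for some $s\in\{\alpha,-\alpha\}$. By Theorem \ref{realbounds} and Lemma \ref{lemqs}, we get $\varphi_\rho(s)\in K(f_\rho)$. This contradicts $(\rho,\alpha)\in\mathcal{G}$.
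\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
Given $\rho\in\ut$, use the last assertion of Theorem \ref{ThmB} to choose $\alpha\in(0,1)$ with $(\rho,\alpha)\in\mathcal{G}$. Let $g$ be a real-analytic map with this signature, as given by Lemma \ref{lemreal}, and apply Theorem \ref{ThmB} to $f=f_\rho$ and $g$.
\end{proof}

\end{document}
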